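\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry,lmodern,parskip,hyperref}

\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\ad}{ad}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\overK}{\hat{\mathrm{K}}}
\newcommand{\underK}{\check{\mathrm{K}}}
\newcommand{\cb}{\mathbin{\bullet}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
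\newtheorem{proposition}[definition]{Proposition}

\title[Minimal Polynomials of H-Type Groups]
{Minimal Polynomials of H-Type Groups:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jentsch determined the minimal polynomials of all generalized Heisenberg
groups. We give a short proof of his result, without computer algebra or
octonions. The factors come from the differences of the roots of a cubic,
and the classification follows from a few half-spin modules by eigenvalue
interlacing.
\end{abstract}

\maketitle

\section{Preliminaries}

Let \((N,g)\) be a homogeneous Riemannian manifold with base point \(o\),
Levi-Civita connection \(\nabla\) and curvature tensor
\(\mathrm R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\). For
\(X,Y\in T_oN\) and \(j\ge0\), put
\[
  R^j(X)Y\coloneqq(\nabla^j_{X,\dots,X}\mathrm R)(Y,X)X.
\]
If \(\gamma\) is the geodesic with \(\dot\gamma(0)=X\), then \(R^j(X)\)
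is the \(j\)th covariant derivative at \(t=0\) of the Jacobi operator
\(R_\gamma=\mathrm R(\,\cdot\,,\dot\gamma)\dot\gamma\). We write
\(\scrP(T_oN)\) for the ring of polynomial functions on \(T_oN\).

\begin{definition}[\cite{J1,J2}]\label{de:min}
Let \(P=\sum_{j=0}^k a_j\lambda^{k-j}\), where \(a_0=1\) and
\(a_j\in\scrP(T_oN)\) is homogeneous of degree \(j\). Then \(P\) is
\emph{admissible} if \(\sum_j a_j(X)R^{k-j}(X)=0\) for all \(X\). It is
\emph{minimal} if, in addition, \(R^0(X),\dots,R^{k-1}(X)\) are linearly
independent for at least one \(X\).
\end{definition}

Linear independence is a Zariski open condition, so there is at most one
minimal polynomial. It is denoted by \(P_{\min}(N,g)\). Its existence for
\(\mathfrak C_0\)-spaces is shown in \cite{J2}. For the groups considered
here, existence will be part of the proof.

\subsection{Generalized Heisenberg groups}

Let \(\fz\) be a Euclidean space of dimension \(n\ge1\) and let
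\(\fv\ne0\) be an orthogonal \(\Cl(\fz)\)-module. Thus each \(Z\in\fz\)
acts on the Euclidean space \(\fv\) as a skew-symmetric operator
\(Z\cb{}\) with square \(-\norm Z^2\). The orthogonal sum
\(\fn=\fz\oplus\fv\) becomes a Lie algebra if we let \(\fz\) be central
and define \([\,\cdot\,,\cdot\,]\colon\fv\times\fv\to\fz\) by
\(\langle[S,S'],Z\rangle=\langle Z\cb S,S'\rangle\). The corresponding
simply connected group \(N\), with its left-invariant metric \(g\), is a
\emph{generalized Heisenberg} or \emph{H-type group} in the sense of
Kaplan \cite{Ka}. We take \(o\) to be the identity, so \(T_oN=\fn\).

For \(X=X_\fz+X_\fv\in\fn\) we always write
\[
  z\coloneqq\norm{X_\fz},\qquad v\coloneqq\norm{X_\fv}.
\]
As in \cite[Ch.~3.1.12]{BTV} and \cite{J1}, define endomorphisms of
\(\fz\) by
\[
  \langle\overK(X)Y,Y'\rangle
  \coloneqq\langle Y\cb X_\fz\cb X_\fv,\;Y'\cb X_\fv\rangle,
  \qquad
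  \underK(X)\coloneqq\frac{\overK(X)}{zv^2}\quad(zv\ne0).
\]
They are skew-symmetric (Lemma~\ref{le:K}). The \emph{ramification locus}
\(\ram(\overK^2)\) consists of those \(X\) at which the number of distinct
eigenvalues of \(\overK(X)^2\) is not maximal. On a component of its
complement, the distinct eigenvalues of \(-\underK^2\) are called
\emph{eigenvalue branches}. A number \(\nu\) is a \emph{global eigenvalue}
if it is an eigenvalue of \(-\underK(X)^2\) whenever \(zv\ne0\). Its
multiplicity off the ramification locus is denoted by \(m_\nu\), and we
put \(m_\nu=0\) if \(\nu\) is not global. Neither \(m_\nu\) nor the number
\(\ell\) of nonconstant branches depends on the component
(Proposition~\ref{p:branches}).

\section{The main result}

Put \(p\coloneqq\frac14(9z^2+v^2)\). The factors found in \cite{J1} can be
written as
\begin{align*}
  P_\mu&\coloneqq(\lambda^2+p)^2(\lambda^2+4p)-\tfrac{243}{64}\mu z^2v^4,
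  &P_0^\sharp&\coloneqq(\lambda^2+p)(\lambda^2+4p),\\
  P_{\fn_3}&\coloneqq\lambda(\lambda^2+z^2+v^2),
  &P_1^\sharp&\coloneqq\lambda^2+\tfrac94z^2+v^2.
\end{align*}

\begin{theorem}[{Jentsch \cite[Thm.~2.1]{J1}}]\label{th:1}
The minimal polynomial of an H-type group exists. On
\(\fn\setminus\ram(\overK^2)\) it is given by
\begin{equation}\label{eq:main}
  P_{\min}(N,g)=P_{\fn_3}
  \prod_{\substack{\nu\in\{0,1\}\\ m_\nu\ge2}}P_\nu^\sharp\;
  \prod_{j=1}^{\ell}P_{\mu_j},
\end{equation}
where \(\mu_1,\dots,\mu_\ell\) are the nonconstant eigenvalue branches of
\(-\underK^2\).
\end{theorem}

\subsection{The list of eigenvalue branches}

The main theorem makes \eqref{eq:main} explicit for every pair
\((\fz,\fv)\).

\begin{theorem}[{Jentsch \cite[Thm.~2.2]{J1}}]\label{th:2}
The only possible global eigenvalues are \(0\) and \(1\). We have
\(m_0=1\) for odd \(n\) and \(m_0=2\) for even \(n\). In the following
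eight cases, \(m_1\), the multiplicities \(m_{\mu_j}\) of the nonconstant
branches, the minimal polynomial and its degree \(k\) are as listed.
\begin{center}
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c|c|l|c}
\hline
\(n\)&\(\fv\)&\(m_1\)&\(\ell\)&\(m_{\mu_j}\)&\(P_{\min}\)&\(k\)\\
\hline
3&isotypic&2&0&--&\(P_{\fn_3}P_1^\sharp\)&5\\
5&irreducible&2&1&2&\(P_{\fn_3}P_1^\sharp P_{\mu_1}\)&11\\
6&irreducible&4&0&--&\(P_{\fn_3}P_0^\sharp P_1^\sharp\)&9\\
7&irreducible&6&0&--&\(P_{\fn_3}P_1^\sharp\)&5\\
7&two isomorphic irreducibles&2&1&4&
  \(P_{\fn_3}P_1^\sharp P_{\mu_1}\)&11\\
7&two nonisomorphic irreducibles&0&2&2, 4&
  \(P_{\fn_3}P_{\mu_1}P_{\mu_2}\)&15\\
8&irreducible&0&1&6&\(P_{\fn_3}P_0^\sharp P_{\mu_1}\)&13\\
9&irreducible&0&3&2, 2, 4&
  \(P_{\fn_3}P_{\mu_1}P_{\mu_2}P_{\mu_3}\)&21\\
\hline
\end{tabular}
\end{center}
In every other case, including \(n=1,2,4\) and all \(n\ge10\), we have
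\(m_1=0\), and there are \(\ell=\lfloor\frac{n-1}2\rfloor\) nonconstant
branches, each of multiplicity \(2\). Then
\begin{align*}
  P_{\min}&=P_{\fn_3}P_{\mu_1}\cdots P_{\mu_\ell},
    &k&=3n&&\text{for odd }n,\\
  P_{\min}&=P_{\fn_3}P_0^\sharp P_{\mu_1}\cdots P_{\mu_\ell},
    &k&=3n+1&&\text{for even }n.
\end{align*}
\end{theorem}

\subsection{Remarks on the proof}

In \cite{J1} the four factors are computed with Maple. The branches are
classified dimension by dimension, by means of a gradient identity,
stabilizers of spinors, octonionic calculations, triality and a dimension
estimate for \(n\ge10\). That approach also gives closed formulas for
several branches. These are not part of the two theorems, and we do not
rederive them.

Here we factor the Jacobi equation (Section~\ref{se:geometry}). This
expresses \(R^0(X)\) through the operator that generates its derivatives,
and the factors can then be read off (Section~\ref{se:factors}). For the
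classification (Section~\ref{se:classification}) we regard \(\underK\) as
the moment map of a complex spinor module. Restriction to a hyperplane
lowers each multiplicity by one, so a few half-spin modules determine the
whole list. Beyond linear algebra and basic Riemannian geometry, we use
only Gauss's lemma and the standard description of Clifford modules
\cite{LM}. The other references indicate where an idea comes from.

\section{The Jacobi operator of an H-type group}\label{se:geometry}

For \(X\in\fn\) with \(zv\ne0\), set
\[
  E\coloneqq X_\fz/z,\qquad S\coloneqq X_\fv/v,\qquad
  \fh\coloneqq E^\perp\subseteq\fz,
\]
and let \(I\) be the orthogonal complex structure \(E\cb{}\) of \(\fv\).
Define endomorphisms of \(\fn\) by
\[
  JY\coloneqq X_\fz\cb Y_\fv,\qquad BY\coloneqq Y_\fz\cb X_\fv.
\]
The adjoint of \(B\) is \(B^*=[X,\,\cdot\,]\). For left-invariant fields,
the Koszul formula reads \(\nabla_XY=\frac12(B^*-B-J)Y\).

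We identify vector fields along curves with \(\fn\)-valued functions by
left translation. The velocity \(X(t)\) of the geodesic \(\gamma\) with
\(X(0)=X\) then satisfies
\begin{equation}\label{eq:geodesic}
  \partial_tX(t)=X(t)_\fz\cb X(t)_\fv,
\end{equation}
so \(X(t)=e^{tJ}X\); cf.\ \cite{Ka}. Let \(B_t\) be the operator \(B\)
belonging to \(X(t)\). The covariant derivative along \(\gamma\) is
\(\nabla_t=\partial_t+\frac12(B_t^*-B_t-J)\).

\begin{lemma}\label{le:Jacobi}
We have
\(\nabla_t^2+R_\gamma=(\partial_t-J-B_t)(\partial_t+B_t^*)\).
\end{lemma}

\begin{proof}
Let \(Y\) be a Jacobi field, arising from a variation of \(\gamma\)
through geodesics. By the Maurer--Cartan equation, the variation of the
velocity is \(\xi=\partial_tY+[X(t),Y]=(\partial_t+B_t^*)Y\). Linearizing
\eqref{eq:geodesic} gives \(\partial_t\xi=(J+B_t)\xi\). Hence both
operators annihilate all Jacobi fields. Their difference has order at most
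one. It therefore vanishes, since the value and the derivative of a Jacobi
field can be prescribed at any time.
\end{proof}

We now pass to a rotating frame; compare \cite{JPP}. Let
\[
  \fv_-\coloneqq\fh\cb S+I(\fh\cb S),\qquad
  \fv_+\coloneqq\fv\cap\fv_-^\perp.
\]
Both spaces are \(I\)-invariant. Moreover \(IS\in\fv_+\), because
\(\fh\cb S\) is orthogonal to \(S\) and to \(E\cb S\). Let \(\Pi\) and
\(\Pi_-\) be the orthogonal projections of \(\fn\) onto \(\fz\) and
\(\fv_-\). Define skew-symmetric operators \(D\) and \(C\) by
\[
  D|_\fz\coloneqq0,\qquad D|_{\fv_\pm}\coloneqq\pm J,\qquad
  C\coloneqq D+\tfrac12(B^*-B-J).
\]
The operator \(C\) is the \(\mathfrak C_0\)-structure of
\cite[Ch.~3.5]{BTV}, to which the first identity below is due. The
operator \(-D\) appears in \cite[App.~B]{J1}.

\begin{proposition}\label{p:R}
For all \(j\ge0\) we have \(R^j(X)=\ad(C)^jR^0(X)\), and
\begin{equation}\label{eq:R}
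  R^0(X)=-C^2+4\,C\Pi C-2z^2\Pi_-.
\end{equation}
\end{proposition}

\begin{proof}
Clifford multiplication by \(E\) commutes with \(J\), and multiplication
by \(Y\in\fh\) anticommutes with \(J\). Since \(E\cb S\in\fv_+\) and
\(Y\cb S\in\fv_-\), it follows that \(B_t=e^{tD}B=e^{tD}Be^{-tD}\). Also
\(D\) commutes with \(J\). Thus conjugation by \(e^{-tD}\) turns
\(\partial_t\) into \(\partial_t+D\), \(B_t\) into \(B\), and \(\nabla_t\)
into \(\partial_t+C\). By Lemma~\ref{le:Jacobi}, it turns \(R_\gamma\)
into
\[
  (\partial_t+D-J-B)(\partial_t+D+B^*)-(\partial_t+C)^2
  =(D-J)D-BB^*-C^2,
\]
where we used \(BD=0\) and \((D-J)B^*=0\). This is independent of \(t\),
so taking commutators with \(\partial_t+C\) gives the first assertion.
Finally, \((D-J)D=-2z^2\Pi_-\), and \(B=-2C\Pi\) gives
\(-BB^*=4C\Pi C\).
\end{proof}

\section{\texorpdfstring{The family of operators \(\underK\)}
{The family of operators K}}

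We keep the notation \(E,S,\fh,I\) and abbreviate \(\underK(X)\) to
\(\underK\). It depends only on \(E\) and \(S\).

\begin{lemma}\label{le:K}
For \(Y,Y'\in\fz\),
\begin{equation}\label{eq:compression}
  \langle Y\cb S,Y'\cb S\rangle=\langle Y,Y'\rangle,\qquad
  \langle I(Y\cb S),Y'\cb S\rangle=-\langle\underK Y,Y'\rangle.
\end{equation}
Hence \(\underK\) is skew-symmetric, \(\norm{\underK}\le1\) and
\(\underK E=0\). For orthogonal \(Y,Y'\in\fh\),
\begin{equation}\label{eq:moment}
  \langle\underK Y,Y'\rangle=\langle I(Y\cb Y'\cb S),S\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the polarization of \(\norm{Y\cb S}=\norm Y\). The
second follows from \(Y\cb E\cb S=-I(Y\cb S)-2\langle Y,E\rangle S\) and
\(S\perp\fz\cb S\). Thus \(\underK\) is isometrically equivalent to the
compression of \(-I\) to \(\fz\cb S\). It kills \(E\) since
\(I(E\cb S)=-S\). For \eqref{eq:moment}, move \(Y'\) to the left in
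\(\langle Y\cb E\cb S,Y'\cb S\rangle\) and use that \(Y,Y',E\)
anticommute.
\end{proof}

\begin{proposition}\label{p:branches}
\begin{enumerate}
\item The ramification locus is a proper algebraic subset. Constant
branches are global eigenvalues. The numbers \(m_\nu\) and \(\ell\) and the
multiplicities of the nonconstant branches are the same on all components.
\item The product \(\prod_{j=1}^\ell(T-z^2v^4\mu_j)\) is the restriction
of a polynomial \(G\in\scrP(\fn)[T]\).
\item The set \(U\) of all \(X\notin\ram(\overK^2)\) with \(zv\ne0\) and
\(0<\mu_j(X)<1\) for all \(j\) is nonempty and Zariski open.
\item Every global eigenvalue is \(0\) or \(1\), and
\(m_0=n-2\lfloor\frac{n-1}2\rfloor\).
\end{enumerate}
\end{proposition}

\begin{proof}
By Gauss's lemma, \(\det(T+\overK^2)=\prod F_j^{e_j}\) with distinct monic
\(F_j\in\scrP(\fn)[T]\) that are irreducible over the field of fractions.
The discriminant of \(\prod F_j\) is a nonzero polynomial, and its zero
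set is \(\ram(\overK^2)\). Off this set, each eigenvalue of
\(-\overK^2\) is a simple root of exactly one \(F_j\). It is therefore
analytic and has multiplicity \(e_j\).

If a branch equals \(\nu\) on an open set, then
\(\det(\nu z^2v^4+\overK^2)\) vanishes identically. So \(\nu\) is global,
and \(T-\nu z^2v^4\) is one of the \(F_j\). Let \(G\) be the product of
the \(F_j\) that are not of this form. Its roots correspond to the
nonconstant branches, and neither \(G(0)\) nor \(G(z^2v^4)\) is the zero
polynomial. This proves (1)--(3).

For (4), fix \(E\) and orthonormal vectors \(E_1,\dots,E_{2r}\in\fh\),
where \(r=\lfloor\frac{n-1}2\rfloor\). The Clifford products
\(EE_{2j-1}E_{2j}\) act on \(\fv\) as commuting symmetric involutions.
Let \(S\) be a common unit eigenvector. At \(X=E+S\), equation
\eqref{eq:moment} gives \(\langle\underK E_{2j-1},E_{2j}\rangle=\pm1\).
Since \(\norm{\underK}\le1\), the operator \(\underK\) is a complex
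structure on the span of \(E_1,\dots,E_{2r}\). It vanishes on the
orthogonal complement, because a skew-symmetric operator on \(\fh\) has
rank at most \(2r\). So at this point \(-\underK^2\) has no eigenvalues
other than \(0\) and \(1\). Moreover, the largest possible rank \(2r\) is
attained, and hence is the generic rank.
\end{proof}

Note that \(U\) is invariant under separate positive rescalings of
\(X_\fz\) and \(X_\fv\). By (4), for \(n\le2\) the only branch is \(0\).
For \(n\ge3\) we have \(\overK\ne0\), and hence \(zv\ne0\), off the
ramification locus.

\section{Classification of the eigenvalue branches}
\label{se:classification}

The right-hand side of \eqref{eq:moment} involves only the action of the
even Clifford algebra \(\Cl^0(\fh)\) on the complex vector space
\((\fv,I)\). We study it in this generality.

\subsection{Spinor modules and their restrictions}

Let \(\fh\) be any Euclidean space of dimension \(m\ge2\). A
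\emph{spinor module} is a complex \(\Cl^0(\fh)\)-module \(W\ne0\) with a
\(\Spin(\fh)\)-invariant Hermitian product \((\,\cdot\,,\cdot\,)\). For
orthonormal \(Y,Y'\in\fh\), the element \(\ii YY'\) acts as a Hermitian
involution. Hence, for \(S\in W\),
\[
  \langle K_SY,Y'\rangle\coloneqq
  \tfrac12\bigl(\ii(YY'-Y'Y)\cb S,\,S\bigr)
\]
defines a real skew-symmetric operator \(K_S\) on \(\fh\) with
\(\norm{K_S}\le\norm S^2\). Up to normalization, \(S\mapsto K_S\) is the
moment map. It is \(\Spin(\fh)\)-equivariant, and it is additive over
orthogonal direct sums of modules.

We use the following facts from \cite[Ch.~I, \S\S4--5]{LM}. For
\(m=2r+1\) there is one irreducible spinor module \(\Delta_{2r+1}\), of
dimension \(2^r\). For \(m=2r\) there are two, \(\Delta_{2r}^\pm\), of
dimension \(2^{r-1}\). On them \(\Gamma=\ii^rE_1\cdots E_{2r}\) acts as
\(\pm1\), where \((E_j)\) is an oriented orthonormal basis, so a change of
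orientation interchanges them. Put
\(\Delta_{2r}=\Delta_{2r}^+\oplus\Delta_{2r}^-\), and write \(dW\) for the
sum of \(d\) copies of \(W\). Restriction to a hyperplane gives
\begin{equation}\label{eq:branching}
  \Delta_{2r}^\pm\to\Delta_{2r-1},\qquad\Delta_{2r+1}\to\Delta_{2r}.
\end{equation}

\begin{definition}
Let \(a\ge0\) and \(b\ge1\). A unit spinor \(S\) has \emph{type}
\([a,b]\) if the Hermitian operator \(\ii K_S\) on \(\fh\otimes\bbC\) has
the following spectrum. The numbers \(\pm1\) each have multiplicity \(a\).
All other eigenvalues are simple, except, if \(b\ge2\), for one pair
\(\pm t\) with \(0<t<1\), each of multiplicity \(b\). A spinor module has
type \([a,b]\) if a dense set of its unit spinors has this type. Spinors
and modules of type \([0,1]\) are called \emph{regular}.
\end{definition}

A unit spinor is regular if and only if \(\det(1-\ii K_S)\) and the
discriminant of \(\ii K_S\) are nonzero. Both are polynomials in \(S\).
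So a module is regular as soon as it contains one regular spinor, and in
particular as soon as it has a regular submodule.

The next lemma is Cauchy's interlacing argument.

\begin{lemma}\label{le:restriction}
Let \(m\ge3\). If \(W\) has type \([a,b]\), then its restriction to a
hyperplane \(u^\perp\subset\fh\) has type
\([\max(a-1,0),\,\max(b-1,1)]\).
\end{lemma}

\begin{proof}
Let \(\norm u=1\) and let \(S\) have type \([a,b]\). The real vectors
orthogonal to a given eigenspace of \(\ii K_S\) form a proper subspace of
\(\fh\). After moving \(S\) by an element of \(\Spin(\fh)\) arbitrarily
close to \(1\), we may therefore assume that \(u\) has a nonzero component
\(u_\theta\) in the eigenspace of every eigenvalue \(\theta\). The operator
\(K'_S\) of the restricted module is the compression of \(K_S\) to
\(u^\perp\). By Cramer's rule,
\[
  \frac{\det(x-\ii K'_S)}{\det(x-\ii K_S)}
  =\sum_\theta\frac{\norm{u_\theta}^2}{x-\theta}.
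\]
The right-hand side has a simple pole at each \(\theta\) and a zero
between any two consecutive poles. By the degree of its numerator, these
zeros are simple and there are no others. Thus each old multiplicity drops
by one, while the new eigenvalues are simple and lie in \((-1,1)\).
\end{proof}

\subsection{Half-spin modules}

Let \(\fh=\bbC^r\), with complex structure \(\omega\). Then
\(\Delta_{2r}^+\) and \(\Delta_{2r}^-\) are the even and odd parts of
\(\Lambda\bbC^r\), on which \(Y\in\fh\) acts as \(Y\wedge{}\) minus its
adjoint. Take any unitary basis \(f_1,\dots,f_r\). For
\(A\subseteq\{1,\dots,r\}\), put \(f_A=\bigwedge_{j\in A}f_j\), and let
\(\pi_A\) be the orthogonal projection of \(\bbC^r\) onto the complex span
of the \(f_j\) with \(j\in A\).

The Clifford product \(\ii f_j(\omega f_j)\) acts on \(f_A\) as \(-1\) if
\(j\in A\), and as \(1\) otherwise. Since \(\norm{K_{f_A}}\le1\), this
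forces \(K_{f_A}=\omega(1-2\pi_A)\). A product of two vectors maps \(f_A\)
into the span of the \(f_{A'}\) with \(|A\triangle A'|\le2\). Suppose that
\(S=\sum\alpha_Af_A\) is a unit spinor in which any two of the occurring
sets satisfy \(|A\triangle A'|\ge4\). Then there are no mixed terms, and
\begin{equation}\label{eq:rho}
  K_S=\omega(1-2\rho),\qquad\rho\coloneqq\sum|\alpha_A|^2\pi_A.
\end{equation}
The eigenvalues of \(\ii K_S\) are thus \(\pm(1-2\rho_j)\), where
\(\rho_1,\dots,\rho_r\) are those of \(\rho\). By additivity,
\eqref{eq:rho} also holds in a sum of half-spin modules. There the
distance condition is needed only within each summand, and each summand
may have its own unitary basis. Formula \eqref{eq:rho} is an instance of
Wildberger's device of root-distinct weights \cite{W}; see
\cite[Lemma~2.4]{HMT}.

The moment maps of small half-spin modules are well understood; see
\cite{MT,SS}. We derive what we need by maximizing an overlap, as is done
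for tensors in \cite{CHS}.

\begin{proposition}\label{p:special}
The following modules have the indicated types:
\[
  d\Delta_2^+\ [1,1],\qquad\Delta_6^+\ [3,1],\qquad\Delta_8^+\ [0,4],
  \qquad\Delta_{10}^+\ [1,4],\qquad2\Delta_6^+\ [1,2].
\]
\end{proposition}

\begin{proof}
Since \(\Delta_2^+=\bbC f_\emptyset\), every unit spinor in
\(d\Delta_2^+\) has \(K_S=\omega\).

Let \(S\in\Delta_{2r}^+\) be a unit spinor, where \(3\le r\le5\). Move
\(S\) within its \(\Spin(\fh)\)-orbit so that \(|(S,f_\emptyset)|\) is
maximal. The maximum is positive by irreducibility, and after a change of
phase \((S,f_\emptyset)>0\). Differentiation gives
\(\operatorname{Re}(S,\xi\cb f_\emptyset)=0\) for all
\(\xi\in\mathfrak{spin}(\fh)\). For \(j\ne l\), the elements
\(\xi=f_jf_l\) and \(\xi=(\omega f_j)f_l\) send \(f_\emptyset\) to
\(f_j\wedge f_l\) and \(\ii f_j\wedge f_l\). Hence
\(S\in\Lambda^0\oplus\Lambda^4\). For \(r=3\) this means
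\(S=f_\emptyset\) and \(K_S=\omega\). For \(r=4,5\), every element of
\(\Lambda^4\bbC^r\) is decomposable. So
\(S=\alpha f_\emptyset+\beta f_{1234}\) in a suitable unitary basis, and
\(\rho=|\beta|^2\pi_{1234}\).

Now let \(S=S_1\oplus S_2\) be a unit spinor in
\(2\Delta_6^+=\Delta_6^+\otimes\bbC^2\). The action of \(\mathbf U(2)\) on
the second factor does not change \(K_S\). Diagonalizing the Gram matrix,
we may assume \((S_1,S_2)=0\) and \(S_1\ne0\). By the case \(r=3\), we may
also assume \(S_1=\alpha f_\emptyset\). Then \(S_2\) lies in
\(\Lambda^2\bbC^3\) and is decomposable. So \(S_2=\beta f_{12}\) in a
suitable unitary basis, and \(\rho=|\beta|^2\pi_{12}\).

For the last three modules, put \(t=\bigl|1-2|\beta|^2\bigr|\). By
\eqref{eq:rho}, \(S\) has the asserted type whenever \(0<t<1\). Now
\(t^2\) is an affine function of \(\trace K_S^2\), hence a polynomial on
the unit sphere. It is nonconstant because every \(|\beta|\le1\) occurs.
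Thus \(0<t<1\) on a dense set.
\end{proof}

\begin{proposition}\label{p:regular}
The modules \(2\Delta_6^+\oplus\Delta_6^\pm\), \(2\Delta_{10}^+\), and
\(\Delta_{2r}^+\) for \(r\ge7\) are regular.
\end{proposition}

\begin{proof}
We apply \eqref{eq:rho} to unit spinors
\(\alpha f_\emptyset+\sum\sqrt{\varepsilon w_A}\,f_A\), where
\(f_\emptyset\) lies in the first summand. Such a spinor is regular for
small \(\varepsilon>0\), provided that \(\sum w_A\pi_A\) has \(r\)
distinct positive eigenvalues. Primes will refer to the basis in which
\(f_2,f_3\) are replaced by \(f_2'=(f_2+f_3)/\sqrt2\) and
\(f_3'=(f_2-f_3)/\sqrt2\).

For \(2\Delta_6^+\oplus\Delta_6^\pm\), use \(f_{12}\) in the second
summand. In the third use \(f'_{12}\) or \(f'_2\), according to the sign.
Both \(\pi_{12}+\pi'_{12}\) and \(\pi_{12}+\pi'_2\) have the eigenvalues
\(1\pm1/\sqrt2\). The remaining eigenvalue is \(2\) or \(1\),
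respectively.

For \(2\Delta_{10}^+\), use \(f'_{1245}\) in the first summand and
\(f_{12},f_{34}\) in the second. The operator
\[
  4\pi'_{1245}+\pi_{12}+4\pi_{34}
  =(5)\oplus\begin{pmatrix}3&2\\2&6\end{pmatrix}\oplus(8)\oplus(4)
\]
has the eigenvalues \(2,4,5,7,8\).

For \(r\ge7\), index the basis by \(\bbZ/r\) and use the sets
\(A_j=j+\{0,1,2,4\}\) with \(0\le j<r\). The nonzero differences of
elements of \(A_0\) are \(\pm1,\pm1,\pm2,\pm2,\pm3,\pm4\), and no residue
modulo \(r\) occurs more than twice among them. Hence two of the sets
share at most two points, which gives the distance condition. For the same
reason two points lie together in at most two of the sets, whereas each
point lies in four. The eigenvalues \(\sum_{j\,:\,x\in A_j}2^j\) of
\(\sum_j2^j\pi_{A_j}\), where \(x\in\bbZ/r\), are therefore positive and
distinct.
\end{proof}

\subsection{Proof of Theorem~\ref{th:2}}

We determine the branches. The polynomials and their degrees then follow
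from Theorem~\ref{th:1}, whose proof does not use this section. By
Proposition~\ref{p:branches}(4), the first two assertions hold and we may
assume \(n\ge3\).

Choose \(E\) such that \(E+S\in U\) for some unit \(S\in\fv\), and hence
for a nonempty open set of such \(S\). Regard \((\fv,I)\) as a spinor
module for \(\fh=E^\perp\). By \eqref{eq:moment}, \(K_S\) is the
restriction of \(\underK(E+S)\) to \(\fh\). So if \((\fv,I)\) has type
\([a,b]\), then \(m_1=2a\), and all nonconstant branches have multiplicity
\(2\), except for one of multiplicity \(2b\) if \(b\ge2\). This also
determines \(\ell\), since all multiplicities add up to \(n\).

For even \(n\), the module \((\fv,I)\) is a multiple of \(\Delta_{n-1}\).
For \(n=2r+1\), the involution \(\Gamma\) acts as \(E^rE_1\cdots E_{2r}\).
If \(r\) is even, it anticommutes with \(E_1\). Its eigenspaces then have
equal dimension, and \((\fv,I)\) is again a multiple of \(\Delta_{n-1}\).
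If \(r\) is odd, \(\Gamma\) is up to sign the volume element of \(\fz\),
which acts with opposite signs on the two irreducible
\(\Cl(\fz)\)-modules. One of these is then a multiple of
\(\Delta_{n-1}^+\), and the other of \(\Delta_{n-1}^-\). The dimensions of
the irreducible \(\Cl(\fz)\)-modules \cite[Ch.~I, Thm.~5.8]{LM} now give
the following list for irreducible \(\fv\):
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccccc}
n&3&4&5&6&7&8&9&10&11&12\\ \hline
\dim_\bbR\fv&4&8&8&8&8&16&32&64&64&128\\
(\fv,I)&2\Delta_2^\pm&2\Delta_3&\Delta_4&\Delta_5&\Delta_6^\pm&\Delta_7&
\Delta_8&2\Delta_9&2\Delta_{10}^\pm&2\Delta_{11}
\end{array}
\]

Start from Propositions~\ref{p:special} and~\ref{p:regular} and restrict
repeatedly, using \eqref{eq:branching} and Lemma~\ref{le:restriction}. In
the resulting chains, every module shown without a type is regular:
\begin{align*}
\Delta_6^+\,[3,1]&\to\Delta_5\,[2,1]\to\Delta_4\,[1,1]
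  \to2\Delta_3\to2\Delta_2,\\
\Delta_8^+\,[0,4]&\to\Delta_7\,[0,3]\to\Delta_6\,[0,2]
  \to2\Delta_5\to2\Delta_4,\\
\Delta_{10}^+\,[1,4]&\to\Delta_9\,[0,3]\to\Delta_8\,[0,2]\to2\Delta_7,\\
2\Delta_{10}^+&\to2\Delta_9\to2\Delta_8,\\
\Delta_{2r}^+&\to\Delta_{2r-1}\to\Delta_{2r-2}\to2\Delta_{2r-3}
  \qquad(r\ge7).
\end{align*}
Up to orientation, the eight rows of Theorem~\ref{th:2} correspond, in
order, to
\[
  2d\Delta_2^+,\quad\Delta_4,\quad\Delta_5,\quad\Delta_6^+,\quad
  2\Delta_6^+,\quad\Delta_6,\quad\Delta_7,\quad\Delta_8.
\]
Their types are \([1,1]\), \([1,1]\), \([2,1]\), \([3,1]\), \([1,2]\),
\([0,2]\), \([0,3]\) and \([0,2]\), as the table asserts.

In every other case \((\fv,I)\) has, up to orientation, one of the
following submodules:
\begin{itemize}
\item \(2\Delta_{n-1}\), if \(3\le n\le12\) and \(n\ne7,11\);
\item \(2\Delta_6^+\oplus\Delta_6^\pm\) if \(n=7\), and
  \(2\Delta_{10}^+\) if \(n=11\);
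\item \(\Delta_{n-1}\), if \(n\ge13\) and \(n\not\equiv3\pmod4\);
\item \(\Delta_{n-1}^+\), if \(n\ge15\) and \(n\equiv3\pmod4\).
\end{itemize}
All of these are regular, and hence so is \((\fv,I)\).\qed

\section{The factors of the minimal polynomial}\label{se:factors}

Fix \(X\) with \(zv\ne0\) and use the notation of
Section~\ref{se:geometry}. We complexify \(\fn\), extending all operators
complex linearly and the metric to a Hermitian product. Let \(R_{jl}\) be
the entries of \(R^0(X)\) in an orthonormal eigenbasis of \(C\), with
eigenvalues \(c_j\). Following \cite{J3} in spirit, we call \(c_j-c_l\) a
\emph{frequency} if \(R_{jl}\ne0\). Since \(\ad(C)\) multiplies the
\((j,l)\)-entry by \(c_j-c_l\), Proposition~\ref{p:R} shows that, for any
scalars \(b_j\),
\begin{equation}\label{eq:criterion}
  \sum_jb_jR^j(X)=0\quad\Longleftrightarrow\quad
  \sum_jb_j\lambda^j\text{ vanishes at every frequency.}
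\end{equation}

\subsection{The frequencies of the blocks}

Choose an orthonormal eigenbasis of \(\underK\) consisting of \(E\) and of
vectors in \(\fh\otimes\bbC\). For a member \(Y\) of this basis, write
\(\underK Y=\kappa Y\) and \(\mu=-\kappa^2\in[0,1]\), and put
\[
  Y_1\coloneqq Y\cb S,\qquad Y_2\coloneqq IY_1,\qquad
  \fn_Y\coloneqq\operatorname{span}_\bbC\{Y,Y_1,Y_2\}.
\]
These \emph{blocks} are complex versions of those in \cite{BTV,J1}. By
\eqref{eq:compression} they are mutually orthogonal, and \(Y_1,Y_2\) are
unit vectors with \((Y_2,Y_1)=-\kappa\). So \(\dim\fn_Y=3\) if \(\mu<1\),
whereas \(Y_2=-\kappa Y_1\) if \(\mu=1\). Equation \eqref{eq:compression}
also gives \(B^*Y_1=vY\) and \(B^*Y_2=-v\kappa Y\). Hence
\begin{equation}\label{eq:C}
  CY=-\tfrac v2Y_1,\qquad CY_1=\tfrac v2Y+\tau Y_2,\qquad
  CY_2=-\tfrac v2\kappa Y-\tau Y_1,
\end{equation}
where \(\tau=\frac12z\) for \(Y=E\) and \(\tau=-\frac32z\) otherwise. Thus
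\(Y\) is a cyclic vector for \(C\) on \(\fn_Y\), and \(C|_{\fn_Y}\) is
annihilated by the cubic
\begin{equation}\label{eq:cubic}
  x^3+\bigl(\tau^2+\tfrac14v^2\bigr)x-\tfrac14\tau v^2\kappa.
\end{equation}

The blocks are invariant under \(C\), \(\Pi\) and \(\Pi_-\), and hence
under \(R^0(X)\). On the orthogonal complement of their sum we have
\(\Pi=\Pi_-=0\) and \(R^0(X)=-C^2\), so no nonzero frequency arises there.

Since \(Y\) is cyclic, the eigenvalues \(c_j\) of \(C|_{\fn_Y}\) are
distinct, and \(Y\) has a nonzero component along each eigenvector. On
\(\fn_Y\), the operator \(\Pi\) is the projection onto \(\bbC Y\), so all
its entries \(\Pi_{jl}\) are nonzero. Moreover, \(\Pi_-=0\) on \(\fn_E\),
and \(\Pi_-=1-\Pi\) on the other blocks. For \(j\ne l\), equation
\eqref{eq:R} therefore gives
\begin{equation}\label{eq:entries}
  R_{jl}=\begin{cases}
    4c_jc_l\,\Pi_{jl}&\text{if }Y=E,\\
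    (4c_jc_l+2z^2)\,\Pi_{jl}&\text{otherwise.}
  \end{cases}
\end{equation}

Put \(Q_E\coloneqq P_{\fn_3}\). For \(Y\ne E\), let \(Q_Y\) be
\(P_0^\sharp\), \(P_\mu\) or \(P_1^\sharp\), according as \(\mu=0\),
\(0<\mu<1\) or \(\mu=1\).

\begin{proposition}\label{p:frequencies}
Each \(Q_Y\) has simple roots, and every nonzero frequency of \(\fn_Y\) is
one of them. If \(E\) and \(S\) are fixed, \(z=1\) and \(v>0\) is small,
then every root of \(Q_Y\) is a frequency, and any two different
polynomials \(Q_Y\) are coprime.
\end{proposition}

\begin{proof}
For \(Y=E\), the roots of \eqref{eq:cubic} are \(0\) and
\(\pm\frac\ii2\norm X\). By \eqref{eq:entries}, the nonzero frequencies
are exactly \(\pm\ii\norm X\). By \eqref{eq:R}, the trace of \(R^0(X)\) on
\(\fn_E\) is \(\frac12\norm X^2-v^2\). So \(0\) is a frequency as well if
\(v\ne z\).

For \(Y\ne E\), the cubic is \(x^3+px+q\) with \(q=\frac38zv^2\kappa\).
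Its roots satisfy the classical equation of squared differences,
\[
  \prod_{j\ne l}\bigl(\lambda-(c_j-c_l)\bigr)
  =(\lambda^2+p)^2(\lambda^2+4p)+27q^2=P_\mu.
\]
There are three cases.
\begin{itemize}
\item If \(0<\mu<1\), the three roots are distinct and nonzero, with sum
zero. They are thus not in arithmetic progression, and their six
differences are distinct.
\item If \(\mu=0\), the roots are \(0,\pm\ii\sqrt p\). Their differences
\(\pm\ii\sqrt p,\pm2\ii\sqrt p\) are the roots of \(P_0^\sharp\).
\item If \(\mu=1\), then by \eqref{eq:C} the characteristic polynomial of
\(C|_{\fn_Y}\) is the factor \(x^2+\tau\kappa x+\frac14v^2\) of the cubic.
Its discriminant is \(-\frac94z^2-v^2\), so the two differences of its
roots are the roots of \(P_1^\sharp\).
\end{itemize}
In each case \(Q_Y\) divides \(P_\mu\), and its roots are simple and are
exactly the nonzero differences of eigenvalues of \(C|_{\fn_Y}\). This
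proves the first assertion.

Now let \(z=1\) and \(v\to0\), which does not change \(\kappa\). For
\(Y\ne E\), the three roots of the cubic tend to \(0\) and
\(\pm\frac32\ii\). So for \(j\ne l\) the factor \(4c_jc_l+2z^2\) in
\eqref{eq:entries} tends to \(2\) or \(11\), and every root of \(Q_Y\) is
a frequency for small \(v\). These roots tend to \(\pm\frac32\ii\) or
\(\pm3\ii\), whereas those of \(Q_E\) tend to \(0\) and \(\pm\ii\). Hence
\(Q_Y\) and \(Q_E\) are coprime for small \(v\). Finally, for
\(\mu\ne\mu'\) the difference \(P_\mu-P_{\mu'}\) is a nonzero constant, so
divisors of \(P_\mu\) and \(P_{\mu'}\) are coprime.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

Let \(P\) be the right-hand side of \eqref{eq:main}, and let \(k\) be its
degree. With \(\eta=\frac{243}{64}\) and \(G\) as in
Proposition~\ref{p:branches},
\[
  \prod_{j=1}^\ell P_{\mu_j}
  =\eta^\ell\,G\bigl(\eta^{-1}(\lambda^2+p)^2(\lambda^2+4p)\bigr).
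\]
So the coefficients of \(P\) are polynomials on \(\fn\). They have the
homogeneity required in Definition~\ref{de:min}, since the \(\mu_j\) are
invariant under positive rescaling.

For \(X\in U\), the factors in \eqref{eq:main} are precisely the different
polynomials \(Q_Y\). Since \(\lambda\) divides \(P\),
Proposition~\ref{p:frequencies} shows that \(P\) vanishes at every
frequency. By \eqref{eq:criterion} and the density of \(U\), it follows
that \(P\) is admissible.

Finally, choose \(X\in U\) and rescale it so that \(z=1\) and \(v\) is
small. By Proposition~\ref{p:frequencies}, \(P\) then has \(k\) distinct
roots, all of which are frequencies. No nonzero polynomial of degree less
than \(k\) vanishes at all of them. By \eqref{eq:criterion},
\(R^0(X),\dots,R^{k-1}(X)\) are linearly independent, and \(P\) is
minimal.\qed

\begin{thebibliography}{99}

\bibitem{BTV} J.~Berndt, F.~Tricerri and L.~Vanhecke,
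\emph{Generalized Heisenberg groups and Damek--Ricci harmonic spaces},
Lecture Notes in Math.\ 1598, Springer, 1995.

\bibitem{CHS} H.~A. Carteret, A.~Higuchi and A.~Sudbery,
\emph{Multipartite generalisation of the Schmidt decomposition},
J. Math. Phys. \textbf{41} (2000), 7932--7939.

\bibitem{HMT} E.~Hristova, T.~Maci\k{a}\.{z}ek and V.~V. Tsanov,
\emph{On momentum images of representations and secant varieties},
arXiv:1504.01110.

\bibitem{JPP} C.~Jang, K.~Park and P.~E. Parker,
\emph{PseudoH-type 2-step nilpotent Lie groups}, arXiv:math/0307368.

\bibitem{J1} T.~Jentsch,
\emph{Minimal polynomials of generalized Heisenberg groups},
arXiv:2601.08826.

\bibitem{J2} T.~Jentsch,
\emph{The minimal polynomial of a Riemannian \(\mathfrak C_0\)-space},
arXiv:2601.08827.

\bibitem{J3} T.~Jentsch,
\emph{Minimal polynomials on Tamaru spaces}, arXiv:2612.15980.

\bibitem{Ka} A.~Kaplan,
\emph{Riemannian nilmanifolds attached to Clifford modules},
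Geom. Dedicata \textbf{11} (1981), 127--136.

\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn,
\emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{MT} T.~Maci\k{a}\.{z}ek and V.~Tsanov,
\emph{Quantum marginals from pure doubly excited states},
arXiv:1705.05445.

\bibitem{SS} B.~Sikorski and A.~Sawicki,
\emph{The finite projective classification of complex spinors via momentum
maps}, arXiv:2611.12549.

\bibitem{W} N.~J. Wildberger,
\emph{The moment map of a Lie group representation},
Trans. Amer. Math. Soc. \textbf{330} (1992), 257--268.

\end{thebibliography}

\end{document}
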